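\documentclass[12pt,oneside,leqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection.  }}
\numberwithin{equation}{section}
\newcommand{\mes}{\operatorname{mes}}

\title[On the periodic coefficient in the spectral asymptotics]{On the
periodic coefficient in the spectral asymptotics of the Sturm--Liouville
problem with a Cantor type weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the periodic coefficient \(s\) in the eigenvalue asymptotics
\(N(\lambda)=\lambda^D(s(\ln\lambda)+o(1))\) for the equation
\[
	-y''-\lambda\rho y=0
\]
with a self-similar weight of Cantor type. A short proof is given of the
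theorem of Vladimirov and Sheipak that the monotone function \(e^{Dt}s(t)\)
is purely singular. The reason for the singularity is that this function is
rational almost everywhere. The same argument gives Rastegaev's extension
of the theorem to ladders with unequal steps.
\end{abstract}
\begin{flushleft}
\normalsize UDC~517.984
\end{flushleft}
\maketitle

\section{Introduction}\label{par:1}
\subsection
This note concerns the spectrum of the boundary value problem
\begin{gather}\label{eq:eq}
	-y''-\lambda\rho y=0,\\ \label{eq:bc}
	y'(0)=y'(1)=0,
\end{gather}
whose weight \(\rho\) is the derivative of a self-similar function of Cantor
type [\ref{pt:def}]. By \cite{SV}, \cite{KL} (see also \cite{VSh1}), its
eigenvalue counting function satisfies
\begin{equation}\label{eq:asymp}
	N(\lambda)=\lambda^D\cdot\bigl(s(\ln\lambda)+o(1)\bigr),
	\qquad\lambda\to+\infty,
\end{equation}
where \(s\) is continuous and \(\nu\)-periodic, and the positive constants
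\(D\) and \(\nu\) are given by \eqref{eq:nuD} below.

Nazarov \cite{Naz} conjectured that \(s\) is never constant for a
non-uniform arithmetically self-similar weight. For weights of Cantor type
this follows from the main theorem of Vladimirov and Sheipak
\cite[5.1.1, 5.1.2]{VSh3}: the function \(e^{Dt}s(t)\) is non-decreasing
and purely singular. Rastegaev extended that theorem, first in \cite{R1}
and then, in \cite{R2}, to all arithmetically self-similar ladders whose
steps are separated by gaps. Our aim is to give a simpler proof.

\subsection
The proofs in \cite{VSh3}, \cite{R1} and \cite{R2} have two stages. First,
the oscillation theory of eigenfunctions and a comparison with auxiliary
Robin problems show that the renewal equation for \(N\) fails only on a set
of finite logarithmic measure. Second, \(e^{Dt}s(t)\) is approximated by
step functions, the error in \(L_2\) is weighed against the number of
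jumps, and a singularity criterion proved for this purpose in
\cite[\S\,4]{VSh3} is applied.

We keep the conclusion of the first stage, which is contained in
\cite[\S\,5]{VSh3} and is isolated in \cite[\S\,4]{R2}, but obtain it by
comparing two determinants. Cutting the string at its gaps goes back to
\cite{SV} and \cite{KL}, and the cut quadratic form that we use appears in
\cite[\S\,3]{R2}. Bounding a product of eigenvalue ratios by a determinant
is an idea of Vladimirov and Sheipak \cite[\S\,3]{VSh2}; in \cite{VSh3} it
serves to compare Neumann and Robin conditions. Applied directly to the
cut, it makes both the oscillation theory and the Robin problems
unnecessary.

The second stage is replaced by the following observation, which is the
main new point. Since \(N\) is integer-valued, the Borel--Cantelli lemma
forces \(e^{Dt}s(t)\) to be rational almost everywhere, and a monotone
function with this property is singular. No approximation estimate is
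needed.\footnote{A related phenomenon, an exact formula for the counting
function valid almost everywhere, was found on the Sierpi\'nski gasket by
Strichartz \cite{St}.} Apart from \eqref{eq:asymp}, which defines \(s\),
the only spectral result we quote is the minimax principle.

\subsection
The note is arranged as follows. In \S\,\ref{par:2} we fix the weights and
the quadratic forms. In \S\,\ref{par:3} we compare the problem with the cut
one. In \S\,\ref{par:4} we prove the theorem and then its extension to
unequal steps, and \S\,\ref{par:5} contains a numerical illustration.
Bracketed item and formula numbers indicate what a step relies on.


\section{Weights of Cantor type}\label{par:2}
\subsection\label{pt:def}
Take an integer \(\varkappa>1\) and a number \(a\in(0,1/\varkappa)\), and put
\[
	b=\frac{1-\varkappa a}{\varkappa-1},\qquad
	S_k(x)=k(a+b)+ax,\qquad k=0,\ldots,\varkappa-1.
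\]
The segments \(S_k[0,1]\) will be called \emph{cells}. They are separated
by \(\varkappa-1\) \emph{gaps} of length \(b>0\). The \emph{self-similar
function of Cantor type} with these parameters is the unique
\(P\in C[0,1]\) such that \(P(0)=0\), \(P(1)=1\), \(P\) is constant on each
gap, and each function \(\varkappa P\circ S_k-P\) is constant. It is
non-decreasing, and the weight \(\rho=P'\) is a non-atomic probability
measure satisfying
\begin{equation}\label{eq:self}
	\int f\,d\rho=\frac1\varkappa\sum_{k=0}^{\varkappa-1}
	\int f\circ S_k\,d\rho,\qquad f\in C[0,1].
\end{equation}
The constants in \eqref{eq:asymp} are
\begin{equation}\label{eq:nuD}
	\nu=\ln(\varkappa/a),\qquad D=\nu^{-1}\ln\varkappa.
\end{equation}

\subsection\label{pt:forms}
Problem \eqref{eq:eq}, \eqref{eq:bc} is understood as the eigenvalue
problem for the pencil of forms \(E-\lambda R\) on \(W_2^1[0,1]\), where
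\[
	E[y]=\int_0^1|y'|^2\,dx,\qquad R[y]=\int|y|^2\,d\rho.
\]
Integrating the inequality \(|y(x)|^2\leqslant 2E[y]+2|y(\xi)|^2\) against
\(d\rho(\xi)\) gives
\begin{equation}\label{eq:sup}
	\max|y|^2\leqslant 2\,(E[y]+R[y]).
\end{equation}
Thus \(E+R\) defines an equivalent inner product on \(W_2^1[0,1]\). In this
inner product \(R\) is represented by a compact non-negative operator of
infinite rank. Its positive eigenvalues are \((1+\lambda_n)^{-1}\), where
\(0=\lambda_0\leqslant\lambda_1\leqslant\ldots\) are the eigenvalues of the
pencil. The minimax principle for compact operators (see, e.g., \cite{BS})
therefore reads
\begin{equation}\label{eq:minmax}
	\lambda_n=\min_{\dim L=n+1}\;\max_{y\in L\setminus\{0\}}
	\frac{E[y]}{R[y]},
\end{equation}
the quotient being \(+\infty\) when \(R[y]=0\). We put
\(N(\lambda)=\#\{n:\lambda_n<\lambda\}\), so that \(N(\lambda)\geqslant1\)
for all \(\lambda>0\).

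The forms of the Dirichlet, Neumann and Robin problems agree on the
subspace \(y(0)=y(1)=0\) of codimension two. By the minimax principle their
counting functions differ by a bounded amount, so the coefficient \(s\) is
the same for all of them.


\section{Cutting at the gaps}\label{par:3}
\subsection
Put \(\mu_n=e^\nu\lambda_{\lfloor n/\varkappa\rfloor}\) for
\(n\geqslant0\). In other words, the sequence \(\{\mu_n\}\) lists each of
the numbers \(e^\nu\lambda_j\) exactly \(\varkappa\) times. We prove two
statements.

\subsubsection\label{st:det}
{\itshape We have \(\mu_n\leqslant\lambda_n\) for all \(n\), and, with
\(C=8\varkappa/b\),
\[
	\sum_{n=0}^\infty\ln\frac{1+\lambda_n}{1+\mu_n}
	\leqslant(\varkappa-1)\ln(1+C).
\]
}

\begin{proof}
Let \(\mathfrak H\subset W_2^1[0,1]\) consist of the functions that are
affine on each gap. Its \((E+R)\)-orthogonal complement consists of the
functions vanishing on all cells, and \(R\) is zero there. Hence
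restricting the pencil to \(\mathfrak H\) does not change its eigenvalues.

The restrictions \(y_k=y\circ S_k\) identify \(\mathfrak H\) with the
direct sum of \(\varkappa\) copies of \(W_2^1[0,1]\). On \(\mathfrak H\) we
have \(R[y]=\varkappa^{-1}\sum_kR[y_k]\) [\eqref{eq:self}] and
\(E=E_0+G\), where
\[
	E_0[y]=\frac1a\sum_{k=0}^{\varkappa-1}E[y_k],\qquad
	G[y]=\frac1b\sum_{k=1}^{\varkappa-1}|y_k(0)-y_{k-1}(1)|^2
\]
are the contributions of the cells and of the gaps. The pencil
\(E_0-\lambda R\) is the direct sum of \(\varkappa\) copies of
\(a^{-1}(E-\lambda e^{-\nu}R)\), so its eigenvalues are the numbers
\(\mu_n\). The form \(G\) has rank at most \(\varkappa-1\), and
[\eqref{eq:sup}]
\[
	0\leqslant G[y]\leqslant\frac4b\sum_k\max|y_k|^2
	\leqslant\frac8b\sum_k(E[y_k]+R[y_k])\leqslant C\,(E_0[y]+R[y]).
\]
In particular \(E_0\leqslant E\), and the minimax principle gives
\(\mu_n\leqslant\lambda_n\).

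Now take \(R\)-orthonormal eigenfunctions of \(E_0-\lambda R\) belonging to
\(\mu_0,\ldots,\mu_{m-1}\). Let \(A\) and \(B\) be the matrices of the
forms \(E_0+R\) and \(E+R\) on their span, in this basis. Then \(A\) is
diagonal with entries \(1+\mu_n\). The eigenvalues of \(B\), in increasing
order, are at least \(1+\lambda_0,\ldots,1+\lambda_{m-1}\)
[\eqref{eq:minmax}]. The matrix \(K=A^{-1/2}(B-A)A^{-1/2}\) has rank at
most \(\varkappa-1\) and satisfies \(0\leqslant K\leqslant C\). Therefore
\[
	\prod_{n=0}^{m-1}\frac{1+\lambda_n}{1+\mu_n}
	\leqslant\frac{\det B}{\det A}=\det(1+K)\leqslant(1+C)^{\varkappa-1}.
\]
Take logarithms and let \(m\to\infty\).
\end{proof}

\subsubsection\label{st:mes}
{\itshape The set \(X=\{t>0:N(e^t)\neq\varkappa N(e^{t-\nu})\}\) has finite
Lebesgue measure.}

\begin{proof}
Since \(\varkappa N(e^{-\nu}\lambda)=\#\{n:\mu_n<\lambda\}\), for every
\(t\in X\) the point \(\lambda=e^t\) lies in one of the intervals
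\((\mu_n,\lambda_n]\). For \(\lambda>1\) we have
\(dt=d\lambda/\lambda\leqslant2\,d\lambda/(1+\lambda)\). Hence
[\ref{st:det}]
\[
	\mes X\leqslant2\sum_{n=0}^\infty\ln\frac{1+\lambda_n}{1+\mu_n}<\infty.
	\qedhere
\]
\end{proof}


\section{Singularity of the coefficient}\label{par:4}
\subsection
The theorem of Vladimirov and Sheipak is contained in the next two
statements.

\subsubsection\label{st:main}
{\itshape On \([0,\nu]\) the coefficient in \eqref{eq:asymp} has the form
\(s(t)=e^{-Dt}\sigma(t)\), where \(\sigma\) is non-decreasing and purely
singular. Moreover, there is an open set of full measure in \([0,\nu]\) on
each component of which \(\sigma\) equals a positive rational constant.}

\subsubsection\label{st:nonconst}
{\itshape The function \(s\) is not constant.}

\bigskip
The second statement follows from the first: on each of those components
\(s(t)=c\,e^{-Dt}\) with \(c>0\), so \(s\) is strictly decreasing there.

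\subsection\label{pt:proof}
We now prove \ref{st:main}. Put \(\sigma(t)=e^{Dt}s(t)\). By
\eqref{eq:asymp}, the periodicity of \(s\) and the equality
\(e^{D\nu}=\varkappa\), for every \(t\in[0,\nu]\) we have
\[
	\sigma(t)=\lim_{j\to\infty}\sigma_j(t),\qquad\text{where}\quad
	\sigma_j(t)=\varkappa^{-j}N(e^{t+j\nu}).
\]
In particular, \(\sigma\) is non-decreasing. Next [\ref{st:mes}],
\begin{equation}\label{eq:BC}
	\int_0^\nu\#\{j\geqslant0:t+j\nu\in X\}\,dt=\mes X<\infty.
\end{equation}
Thus, for almost every \(t\), only finitely many of the points \(t+j\nu\)
lie in \(X\). But \(\sigma_j(t)=\sigma_{j-1}(t)\) whenever \(j\geqslant1\)
and \(t+j\nu\notin X\). So for almost every \(t\) the sequence
\(\sigma_j(t)\) is eventually constant, and its limit \(\sigma(t)\) is a
positive rational number.

By monotonicity, each level set \(\{t:\sigma(t)=r\}\) is an interval, a
point, or empty. We have shown that the level sets with positive rational
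\(r\) cover almost all of \([0,\nu]\). There are only countably many of
them, so their interiors also cover almost all of \([0,\nu]\). The measure
\(d\sigma\) vanishes on the union of these interiors, and is therefore
singular.\qed

\subsection
The last paragraph used only that the set of possible values is countable.
For this reason the argument also proves the theorem of \cite{R2}.

Let \(S_0,\ldots,S_{\varkappa-1}\) now be affine maps of \([0,1]\), of
either orientation, onto pairwise disjoint subsegments of lengths
\(a_k>0\), whose union contains \(0\) and \(1\). Let \(\rho\) be the
probability measure with
\(\int f\,d\rho=\sum_kp_k\int f\circ S_k\,d\rho\), where \(p_k>0\) and
\(\sum_kp_k=1\). Assume that \(a_kp_k=e^{-l_k\nu}\) for some \(\nu>0\) and
positive integers \(l_k\) with greatest common divisor \(1\). Then
\eqref{eq:asymp} holds with a continuous \(\nu\)-periodic \(s\) and with
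\(D\) defined by \(\sum_k(a_kp_k)^D=1\); see \cite{SV}, \cite{KL} and
\cite[\S\S\,1, 2]{R2}.

\subsubsection\label{st:gen}
{\itshape For such a weight, too, \(\sigma(t)=e^{Dt}s(t)\) is
non-decreasing and is locally constant on an open set of full measure in
\([0,\nu]\). In particular, it is purely singular.}

\begin{proof}
In the proof of \ref{st:det} we now have
\[
	R[y]=\sum_kp_kR[y_k],\qquad E_0[y]=\sum_ka_k^{-1}E[y_k],
\]
and \(G[y]\) is the sum, over the gaps, of the squared modulus of the
increment of \(y\) divided by the length of the gap. As before, \(G\) has
rank at most \(\varkappa-1\), and \(0\leqslant G\leqslant C(E_0+R)\) for
some \(C\) [\eqref{eq:sup}]. The eigenvalues \(\mu_n\) of
\(E_0-\lambda R\) have the counting function
\(\sum_kN(e^{-l_k\nu}\lambda)\). The rest of \S\,\ref{par:3} is unchanged
and shows that the set \(X\) of those \(t>0\) for which
\(N(e^t)\neq\sum_kN(e^{t-l_k\nu})\) has finite measure.

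By \eqref{eq:BC}, for almost every \(t\) the integers
\(u_j=N(e^{t+j\nu})\), \(j\geqslant0\), satisfy the recurrence
\(u_j=\sum_ku_{j-l_k}\) for all large \(j\). An integer sequence with this
property is determined by a finite initial segment, so there are only
countably many such sequences. Hence the non-decreasing function
\(\sigma(t)=\lim_je^{-Dj\nu}u_j\) takes its values in a countable set for
almost every \(t\). The level set argument of \ref{pt:proof} finishes the
proof.
\end{proof}


\section{Example}\label{par:5}
\subsection
Nothing in this section is needed for the proofs above. We return to the
weights of \ref{pt:def}. Since \(E=E_0\) on a subspace of \(\mathfrak H\)
of codimension \(\varkappa-1\), the minimax principle gives
\(\mu_n\leqslant\lambda_n\leqslant\mu_{n+\varkappa-1}\). For
\(n=\varkappa j\) the two bounds coincide. This recovers the spectral
periodicity \(\lambda_{\varkappa j}=e^\nu\lambda_j\) of
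\cite[3.1.1]{VSh3}; compare \cite[\S\,3]{R2}.

For the classical Cantor ladder (\(\varkappa=2\), \(a=b=1/3\)) it follows
that only odd indices contribute to the series in \ref{st:det}.
Table~\ref{tab:1} shows the first five of these terms. They add up to
about \(2.57\), while \ref{st:det} bounds the whole series by
\(\ln49\approx3.89\).

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|r|r|c|}
\hline
\(n\)&\(\mu_n\)&\(\lambda_n\)&\(\ln[(1+\lambda_n)/(1+\mu_n)]\)\\ \hline
1&0&7.0974&2.092\\
3&42.584&61.344&0.358\\
5&255.51&272.98&0.066\\
7&368.06&383.55&0.041\\
9&1533.0&1548.0&0.010\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{The first exceptional intervals \((\mu_n,\lambda_n]\) for the
Cantor ladder. The eigenvalues are taken from \cite[Table~1]{VSh3}.}
\label{tab:1}
\end{table}

\end{document}
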